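\documentclass[a4paper]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\con}{\mathrm{c}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
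\newtheorem*{Hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Exa}[Lem]{Example}

\title{Incoherence of group rings of $p$-adic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C07; Secondary 11F75, 16P70, 20J05, 22E40}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a cocompact lattice in a semi-simple group over a non-archimedean local field.
We prove that the integral group ring of $\Gamma$ is coherent if and only if the rank of the group is at most one.
If the local field has characteristic $p$, the same criterion holds for the group algebra over any field of characteristic $p$.
This decides the coherence problem for the integral group rings of these lattices.
It covers lattices in $PGL_3$ and irreducible lattices in $PGL_2\times PGL_2$, for which coherence of the group itself is not known.
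Further, the integral group ring of an $S$-arithmetic subgroup of a simple group over a number field is incoherent as soon as the local ranks at the places of $S$ above one prime add up to at least two.
The witness is a lattice in a finite-dimensional representation: it is finitely presented as a module, but not of type $\FP_\infty$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Let $\Phi$ be a free group of rank two and put $\Gamma=\Phi\times\Phi$.
Sending the four standard generators to $1$ defines a homomorphism onto $\Z$, whose kernel $N$ is finitely generated but not finitely presented (cf.~\cite{BR}).
In other words, the group $\Gamma$ is not coherent.
This example has a counterpart for rings.
A ring is called coherent if its finitely generated left ideals are finitely presented.
Over such a ring every finitely presented module is of type $\FP_\infty$, i.e.~it has a resolution by finitely generated free modules.
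If $\kappa$ is a field, then the $\kappa[\Gamma]$-module $M=\kappa[\Gamma/N]=\kappa[t^{\pm 1}]$ is finitely presented, because $N$ is finitely generated.
But the formula
\begin{align}\label{euler}
\sum_i (-1)^i \rk_{\kappa[t^{\pm1}]}\HH_i(\Gamma,M)=\chi(\Gamma)=1 \tag{$\ast$}
\end{align}
forces one of the homology groups to have infinite dimension over $\kappa$.
Hence, $\kappa[\Gamma]$ is not coherent either.

The group $\Phi\times\Phi$ is a reducible lattice in $PGL_2(\Q_p)\times PGL_2(\Q_p)$.
Irreducible lattices of higher rank are much less understood.
The problem goes back to Serre, who asked whether $SL_2(\Z[1/p])$ and $SL_3(\Z)$ are coherent (see the list of problems in \cite{Wall} and the survey \cite{Wise}).
Many lattices contain $\Phi\times\Phi$, which settles the question both for the group and for its group ring.
For cocompact lattices in $PGL_3(\Q_p)$, or for irreducible ones in $PGL_2(\Q_p)\times PGL_2(\Q_p)$, no such explanation is available.
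The following results are the closest to ours:
\begin{itemize}
\item Bieri and Strebel \cite{BS79} determine the soluble groups with coherent integral group ring. Group rings of free groups are coherent (see \cite{Aberg}). Jaikin-Zapirain and Linton \cite{JL} prove that one-relator groups and their group algebras in characteristic zero are coherent. Their introduction discusses the relation between the two notions of coherence.
\item Kapovich \cite{Kapovich} proves that many arithmetic hyperbolic lattices are incoherent. The combination of a homomorphism onto $\Z$ with a non-zero Euler characteristic, as in \eqref{euler}, is a standard source of incoherent groups (see for example \cite{KW}, and \cite{FLS} for recent work on RFRS groups).
\item Timmins \cite{Timmins} shows that the augmented Iwasawa algebra of a split semi-simple $p$-adic group is coherent precisely if the rank is one. This is a statement about the ambient group, not about its lattices.
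\item In the opposite direction, Brody, Fisher, Mj and van Limbeek \cite{BFML} deduce the coherence of $SL_2(\Z[1/p])$ from a conjecture of Greenberg and Shalom on commensurators.
\end{itemize}

In this article we decide the coherence of the integral group ring for all cocompact lattices over a non-archimedean local field $L$ (see Theorem \ref{mainlattice}):
\begin{quote}
\emph{Let $\Gamma$ be a cocompact lattice in the $L$-points of a connected semi-simple group. Then $\Z[\Gamma]$ is coherent if and only if the $L$-rank of the group is at most one. If $L$ has characteristic $p$, the same is true for $\kappa[\Gamma]$, where $\kappa$ is any field of characteristic $p$.}
\end{quote}
In characteristic zero every lattice is cocompact, so that there is no restriction on $\Gamma$.
The theorem is deduced from a statement about $S$-arithmetic groups, in which non-compact archimedean factors are allowed (see Theorem \ref{mainarith}).

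An irreducible lattice of higher rank has finite abelianization and, thus, there is no module like $\kappa[t^{\pm1}]$.
We use a linear representation in its place.
Let us explain the argument for the lattice $\Gamma=SU_3(\Z[i,1/5])$ in $G=SL_3(\Q_5)$ and its tautological module $M=\Z[i,1/5]^3$.
The analogue of \eqref{euler}, with $\Z[1/5]$ instead of $\kappa[t^{\pm1}]$, shows that $M$ is not of type $\FP_\infty$ over $\Z[\Gamma]$.
The point is that $M$ is finitely presented.
Put $V=M\otimes_{\Z[1/5]}\Q_5$.
By Proposition \ref{criterion} it is enough to show that
\begin{align}\label{introvanishing}
\Hom_\Gamma(V,W)=0=\Ext^1_\Gamma(V,W) \tag{$\dagger$}
\end{align}
for every $5$-adic Banach space $W$ on which $\Gamma$ acts by isometries.
This criterion is modelled on the valuation criteria of Bieri and Strebel \cite{BS80} and on Sikorav's theorem on Novikov homology \cite{Sikorav}.

By induction \eqref{introvanishing} becomes a question about extensions $E$ of $V$ by a unitary Banach representation of $G$.
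A vector of $V$ that is contracted by an element of $G$ has a canonical lift to $E$, and one has to see that these lifts are compatible with linear relations.
In Section \ref{local} we deduce this from Mautner's lemma and the fact that, in rank at least two, $G$ is generated by the centralizers of a commuting family of unbounded elements.
In characteristic zero the finite presentation of $M$ is closely related to Abels' theorem on finite presentability of $S$-arithmetic groups \cite{Abels}, applied to the semi-direct product of $M$ and $\Gamma$.
Our argument is independent of that theorem and also works in characteristic $p$.
There one may have to replace $V$ by a non-algebraic extension (see Proposition \ref{existence}).

We emphasize what is not proven.
Our modules do not come from subgroups, and we do not decide whether the groups $\Gamma$ themselves are coherent.
We have no result for group algebras over fields of characteristic zero, nor for Serre's two examples (see Remark \ref{limits}).

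\subsection*{Notations.}
Modules are left modules.
A module is of type $\FP_n$ if it has a free resolution that is finitely generated in degrees at most $n$.
Thus, $\FP_1$ means finitely presented.
All norms are ultrametric.
A \emph{Banach representation} of a topological group $H$ is a Banach space $E$ with a linear action such that $H\times E\to E$ is continuous.
It is \emph{unitary} if its topology is defined by an $H$-invariant norm.
The group $\Gamma$ is always given the discrete topology.
We write $E^H$ for the space of $H$-invariants.

\section{The setup}\label{setup}
We fix a global field $F$, a prime $p$ and a simply connected, absolutely almost simple algebraic group $\bH$ over $F$.
If $F$ is a function field, we require that its characteristic is $p$ and that $\bH$ is anisotropic over $F$.
Let $S$ be a finite set of non-archimedean places of residue characteristic $p$, at each of which $\bH$ is isotropic.
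We put
$$G_v=\bH(F_v),\qquad G_S=\prod_{v\in S}G_v\qquad\mbox{and}\qquad r=\sum_{v\in S}\rk_{F_v}\bH.$$

\begin{Hyp}
We assume that $r\geq 2$.
\end{Hyp}

Let $\Gamma\subseteq\bH(F)$ be a torsion-free $S$-arithmetic subgroup.
Every $S$-arithmetic subgroup contains such a group with finite index.

Next, we fix rings $A\subseteq B\subseteq F_0\subseteq k$.
\begin{itemize}
\item If $F$ is a number field, we put $A=\Z$, $B=\Z[1/p]$, $F_0=\Q$ and $k=\Q_p$.
\item If $F$ is a function field, we choose by Riemann--Roch an element $t\in F$ whose set of poles is $S$ and that has a pole of order prime to $p$. We put $A=\F_p$, $B=\F_p[t]$, $F_0=\F_p(t)$ and $k=\F_p((1/t))$.
\end{itemize}
In both cases $F/F_0$ is finite separable and the following holds:
\begin{enumerate}[(R1)]
\item\label{R1} for every $x\in k$ there is $b\in B$ with $|x-b|\leq 1$, and
\item\label{R2} for every $\rho>0$ the set $\{b\in B\mid |b|\leq\rho\}$ is a finitely generated free $A$-module.
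\end{enumerate}
All Banach spaces are over $k$.

Let $\bG=\Res_{F/F_0}\bH$.
The group $\bG(k)$ is the product of $G_S$ and the groups $\bH(F_v)$ for the remaining places $v$ above the place of $F_0$ given by $k$.
(There are no such places in the function field case.)
Let $K$ be the closure of the image of $\Gamma$ in the product of these remaining factors.
It is compact.
We put $G=G_S\times K$ and view $\Gamma$ as a subgroup of $G$.
It is discrete in $G_S$ if and only if $\bH(F_v)$ is compact for all archimedean places $v$.

We use the following facts from reduction theory (see \cite{Borel} and \cite{BorelSerre}, Section 6).
\begin{enumerate}[(G1)]
\item\label{G1} The trivial $\Z[\Gamma]$-module $\Z$ has a finite resolution by finitely generated free modules.
\item\label{G2} There is a compact subset $\Omega\subseteq G$ with $G=\Gamma\Omega$.
\item\label{G3} For every compact, open subgroup $U\subseteq G$ the group $\Gamma\cap U$ is finitely generated. Indeed, it is an arithmetic group or trivial.
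\end{enumerate}

For $v\in S$ we fix a uniformizer $\varpi_v$ of $F_v$.
A \emph{translation} in $G_v$ is an element $\lambda(\varpi_v)$, where $\lambda$ is a non-trivial cocharacter of $\bH$ defined over $F_v$.
The set of translations is stable under inversion and conjugation.
Since $\bH$ is simply connected and isotropic over $F_v$, the following holds (see \cite{Margulis}, Sections I.1.5 and I.2.3).
\begin{enumerate}[(L1)]
\item\label{L1} The group $G_v$ is generated by the root groups of a maximal split torus. It is perfect and its proper normal subgroups are central.
\item\label{L2} If $a\in G_v$ is a translation, then $G_v$ is generated by the elements $u$ such that $a^nua^{-n}\to 1$ for $n\to\infty$ or for $n\to-\infty$.
\end{enumerate}

\section{Local considerations}\label{local}
The lattice plays no role in this section.
We study exact sequences
\begin{align}\label{extension}
0\too W\too E\too V\too 0
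\end{align}
of Banach representations of $G$, in which $W$ is unitary and $V$ is finite-dimensional.

\subsection{Contracted vectors}
We collect three elementary lemmas.
The first one is a form of Mautner's lemma.

\begin{Lem}\label{Mautner}
Let $W$ be a Banach representation of $G_v$ and $a\in G_v$ a translation that acts isometrically on $W$.
Then every finite-dimensional $a$-stable subspace of $W$ is contained in $W^{G_v}$.
\end{Lem}
\begin{proof}
Let $w$ be an element of such a subspace.
The set $\{a^nw\mid n\in\Z\}$ is bounded in a finite-dimensional space and, therefore, relatively compact.
Let $u$ be as in (L\ref{L2}) and put $u_n=a^nua^{-n}$.
We have
$$\|uw-w\|=\|u_n(a^nw)-a^nw\|.$$
The right hand side tends to zero as $u_n\to1$, since the action is uniformly continuous on compact sets.
Thus, $uw=w$ and the claim follows from (L\ref{L2}).
\end{proof}

Given a Banach representation $E$ of $G$ and $g\in G$ we put
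$$E_g=\{e\in E\mid g^ne\to 0\mbox{ for }n\to\infty\}$$
and say that the elements of $E_g$ are \emph{contracted} by $g$.
The subspace $E_g$ is stable under the centralizer of $g$.
It is zero if $E$ is unitary.
We define
$$E^{\con}_v=\sum_{a}E_a\qquad\mbox{and}\qquad E^{\con}=\sum_{v\in S}E^{\con}_v,$$
where $a$ runs through the translations in $G_v$.
These are algebraic sums; we do not take closures.
Both spaces are $G$-stable.
The definition of $E^\con_v$ also makes sense for representations of $G_v$, and that of $E^\con$ for representations of $G_S$.

\begin{Lem}\label{lift}
In the situation of \eqref{extension} let $g$ be an element of $G$.
Then the map $E_g\to V_g$ is bijective, and $V_g$ has a complement in $V$ that is stable under the centralizer of $g$.
\end{Lem}
\begin{proof}
Write the characteristic polynomial of $g$ on $V$ as a product $PQ$ of monic polynomials over $k$, where the roots of $P$ have absolute value less than one and those of $Q$ have absolute value at least one.
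Then $V_g$ is the kernel of $P(g)$ and the kernel of $Q(g)$ is the desired complement.

We have $P=X^d+\sum_{i<d}c_iX^i$ with $|c_i|<1$.
Since $g$ is an isometry of $W$, the operator $P(g)=g^d(1+\sum_{i<d} c_ig^{i-d})$ is invertible on $W$.
By the snake lemma the kernel of $P(g)$ on $E$ maps isomorphically onto $V_g$.
It is finite-dimensional and, hence, contained in $E_g$.
This proves surjectivity.
Injectivity holds because $W_g=0$.
\end{proof}

\begin{Lem}\label{span}
Let $V$ be a finite-dimensional Banach representation of $G_v$ without non-zero invariant linear forms.
Then $V=V^{\con}_v$.
\end{Lem}
\begin{proof}
Let $a\in G_v$ be a translation.
Since $V^\con_v$ contains $V_a$ and $V_{a^{-1}}$, all eigenvalues of $a$ on $V/V^\con_v$ have absolute value one.
Hence, $a$ preserves a lattice in this quotient, i.e.~it is an isometry for some norm.
By Lemma \ref{Mautner} the group $G_v$ acts trivially on $V/V^\con_v$, which therefore vanishes.
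\end{proof}

\begin{Def}
A finite-dimensional Banach representation $V$ of $G$ is \emph{unstable} if for no $v\in S$ there is a non-zero $G_v$-invariant linear form on $V$.
\end{Def}

\subsection{Extensions by unitary representations}
We show that only the invariants of $W$ can prevent \eqref{extension} from splitting.
This is the only place where we use the hypothesis $r\geq2$.

\begin{Pro}\label{central}
Suppose that the representation $V$ in \eqref{extension} is unstable.
Then the map $E^\con\to V$ is surjective and
$$E^\con\cap W\subseteq W^{G_S}.$$
\end{Pro}
\begin{proof}
Surjectivity follows from Lemma \ref{lift} and Lemma \ref{span}.
For the second claim we distinguish two cases.

First, suppose that $S$ has at least two elements.
Let $v,w\in S$ be distinct and let $a\in G_v$ be a translation.
By Lemma \ref{lift} the space $E_a$ is a finite-dimensional representation of $G_w$ that is isomorphic to a direct summand of $V$.
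In particular, it has no non-zero $G_w$-invariant linear form, and Lemma \ref{span} implies that $E_a\subseteq E^\con_w$.
Thus, $E^\con_v\subseteq E^\con_w$.
As $v$ and $w$ were arbitrary, we get $E^\con=E^\con_v$ for every $v\in S$.
Given $w\in S$ choose $v\neq w$.
Then $E^\con=E^\con_v$ is a sum of finite-dimensional $G_w$-stable subspaces.
Hence, $G_w$ acts trivially on $E^\con\cap W$ by Lemma \ref{Mautner}.

Now suppose that $S=\{v\}$, so that $\bH$ has rank at least two over $F_v$.
The quotient $W/W^{G_v}$ has no non-zero $G_v$-invariants.
Indeed, if $w\in W$ is invariant modulo $W^{G_v}$, then $g\mapsto gw-w$ is a homomorphism from the perfect group $G_v$ to an abelian group.
Dividing $W$ and $E$ by $W^{G_v}$ we may therefore assume that $W^{G_v}=0$.
We have to show that $E^\con\cap W=0$.

For a translation $a\in G_v$ let $E(a)$ be the sum of all finite-dimensional $a$-stable subspaces of $E$.
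It contains $E_a$ and is stable under the centralizer of $a$.
By Lemma \ref{Mautner} we have
\begin{align}\label{disjoint}
E(a)\cap W=0.
\end{align}
In particular, $E(a)$ is finite-dimensional.
If $b$ is a translation that commutes with $a$, then $E(a)$ is a finite-dimensional $b$-stable subspace and, hence, contained in $E(b)$.
By symmetry $E(a)=E(b)$.

Let $T$ be a maximal $F_v$-split torus of $\bH$.
We have shown that the space $E'=E(a)$ is the same for all translations $a$ given by cocharacters of $T$.
Since $T$ has dimension at least two, for every root $\alpha$ of $T$ there is a non-trivial cocharacter $\lambda$ with $\langle\alpha,\lambda\rangle=0$.
The translation $\lambda(\varpi_v)$ centralizes the root group of $\alpha$.
Thus, $E'$ is stable under all root groups and, by (L\ref{L1}), under $G_v$.
Every cocharacter is conjugate under $G_v$ to a cocharacter of $T$.
It follows that $E(a)=E'$ for all translations $a\in G_v$.
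Hence, $E^\con\subseteq E'$ and we conclude by \eqref{disjoint}.
\end{proof}

\subsection{Rigid representations}
It remains to deal with extensions by the trivial representation.

\begin{Def}
An unstable representation $V$ is \emph{rigid} if every exact sequence
$$0\too k\too E\too V\too 0$$
of Banach representations of $G_S$, with trivial action on $k$, splits.
\end{Def}

\begin{Thm}\label{splitting}
Suppose that the representation $V$ in \eqref{extension} is rigid.
Then
$$E=W\oplus E^\con.$$
\end{Thm}
\begin{proof}
Put $W_0=W^{G_S}$ and $E_0=W_0+E^\con$.
By Proposition \ref{central} the space $E_0$ is an extension of $V$ by $W_0$.
It is closed in $E$, since it contains the closed subspace $W_0$ with finite codimension.
We have to show that $E^\con\cap W_0=0$.

Suppose that $w$ is a non-zero element of this intersection.
As $k$ is discretely valued, the Hahn--Banach theorem provides a continuous linear form $\phi$ on $W_0$ with $\phi(w)=1$.
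The extension $E_0/\ker\phi$ of $V$ by $k$ splits over $G_S$ by assumption.
Therefore, $\phi$ extends to a continuous $G_S$-invariant linear form on $E_0$.
Such a form vanishes on every vector that is contracted by an element of $G_S$, and so $\phi(w)=0$.
This is a contradiction.
\end{proof}

\begin{Lem}\label{Weyl}
If $k=\Q_p$, every unstable representation is rigid.
\end{Lem}
\begin{proof}
A finite-dimensional continuous representation $E$ of the $p$-adic Lie group $G_S$ over $\Q_p$ is analytic (see \cite{SerreLie}, Part II, Section V.9).
The Lie algebra $\mathfrak g$ of $G_S$ is semi-simple.
Thus, Weyl's theorem yields a $G_S$-stable decomposition $E=E^{\mathfrak g}\oplus\mathfrak gE$.
The kernel of the action on $E^{\mathfrak g}$ is an open normal subgroup, which equals $G_S$ by (L\ref{L1}).
Hence, every trivial subrepresentation of $E$ is a direct summand.
\end{proof}

\section{Finitely presented modules}
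By a \emph{$B$-lattice} we mean a $B[\Gamma]$-module that is finitely generated and free over $B$.
In this section we construct $B$-lattices that are finitely presented over the smaller ring $A[\Gamma]$.
All $\Ext$-groups are taken in categories of abstract modules.

\subsection{A criterion for finite presentation}
We translate finite presentation into a vanishing statement with Banach coefficients.
Let $\widehat\Lambda$ be the completion of $k[\Gamma]$ with respect to the supremum norm.
It is a Banach algebra, and it acts on every unitary Banach representation of $\Gamma$.
We equip $\widehat\Lambda^n$ with the supremum norm.
Every $\widehat\Lambda$-linear map from $\widehat\Lambda^n$ to a unitary Banach representation is continuous.

\begin{Lem}\label{dense}
Let $Z$ be a direct summand of the $\widehat\Lambda$-module $\widehat\Lambda^n$.
Then $Z$ has no proper dense submodule.
\end{Lem}
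\begin{proof}
Adding a complement we reduce to the case $Z=\widehat\Lambda^n$.
A dense submodule contains $n$ elements at distance less than one from the standard basis vectors.
The matrix formed by these elements is invertible by the geometric series.
\end{proof}

\begin{Pro}\label{criterion}
Let $M$ be a $B$-lattice and put $V=M\otimes_Bk$.
Suppose that
$$\Hom_{k[\Gamma]}(V,W)=0=\Ext^1_{k[\Gamma]}(V,W)$$
for every unitary Banach representation $W$ of $\Gamma$.
Then $M$ is a finitely presented $A[\Gamma]$-module.
\end{Pro}
\begin{proof}
Tensoring the resolution in (G\ref{G1}) with $M$ we get a resolution $(C_\bullet,\partial)$ of $M$ by finitely generated free $B[\Gamma]$-modules.
We fix bases and view $C_i$ as a subset of the free module $\widehat C_i=\widehat\Lambda\otimes_{B[\Gamma]}C_i$.
For a unitary Banach representation $W$ the complex $\Hom_{\widehat\Lambda}(\widehat C_\bullet,W)$ computes $\Ext^\ast_{k[\Gamma]}(V,W)$.

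Let us first show that the sequence
\begin{align}\label{exact}
\widehat C_2\xrightarrow{\ \partial\ }\widehat C_1\xrightarrow{\ \partial\ }\widehat C_0\too 0
\end{align}
is exact.
Let $W_0$ be the quotient of $\widehat C_0$ by the closure of $\partial\widehat C_1$.
The projection $\widehat C_0\to W_0$ is a $0$-cocycle and, hence, zero.
So $\partial\widehat C_1$ is dense in $\widehat C_0$, and it equals $\widehat C_0$ by Lemma \ref{dense}.
Choose a $\widehat\Lambda$-linear section $s\colon\widehat C_0\to\widehat C_1$.
Then $1-s\partial$ is a projection of $\widehat C_1$ onto the module $Z$ of cycles.
Let $W_1$ be the quotient of $Z$ by the closure of $\partial\widehat C_2$.
The composition
$$\widehat C_1\xrightarrow{\ 1-s\partial\ }Z\too W_1$$
is a $1$-cocycle.
By assumption it is a coboundary and, thus, it vanishes on $Z$.
This means that $W_1=0$.
Applying Lemma \ref{dense} once more we see that \eqref{exact} is exact.

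For $\rho>0$ put $C_i(\rho)=\{x\in C_i\mid\|x\|\leq\rho\}$.
By (R\ref{R2}) this is a finitely generated free $A[\Gamma]$-module.
Almost all coefficients of an element of $\widehat C_i$ have absolute value at most one.
Hence, by (R\ref{R1}) every element of $\widehat C_i$ has distance at most one from an element of $C_i$.
Let $c\geq1$ be a bound for the operator norms of $s$ and of the two differentials in \eqref{exact}.

Given $x\in C_0$ choose $y\in C_1$ with $\|sx-y\|\leq1$.
Then $\|x-\partial y\|\leq c$.
Therefore, the map $C_0(c)\to M$ is surjective.
An element of its kernel is of the form $\partial y$ with $y\in C_1$ and $\|\partial y\|\leq c$.
By the exactness of \eqref{exact} we may write $y-s\partial y=\partial\hat z$ with $\hat z\in\widehat C_2$.
Choose $z\in C_2$ with $\|\hat z-z\|\leq1$.
The element
$$y-\partial z=s\partial y+\partial(\hat z-z)$$
lies in $C_1(c^2)$ and has the same boundary as $y$.
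So the kernel of $C_0(c)\to M$ is contained in $\partial C_1(c^2)$.

It follows that the inclusion $C_0(c)\subseteq C_0(c^3)$ induces an $A[\Gamma]$-linear section of the natural map
$$C_0(c^3)/\partial C_1(c^2)\too M.$$
The module on the left is finitely presented, and so is its direct summand $M$.
\end{proof}

\subsection{From $\Gamma$ to $G$}
We verify the assumptions of Proposition \ref{criterion} for rigid representations.

\begin{Lem}\label{homvanishing}
Let $E$ be a finite-dimensional Banach representation of $G$ and $W$ a unitary Banach representation of $\Gamma$.
Then every $k[\Gamma]$-linear map $\phi\colon E\to W$ vanishes on $E^\con$.
\end{Lem}
\begin{proof}
Suppose that $e$ is contracted by $g$.
By (G\ref{G2}) we can write $g^{-n}=\gamma_n\omega_n$ with $\gamma_n\in\Gamma$ and $\omega_n\in\Omega$.
Then $\|\phi(e)\|=\|\phi(\omega_ng^ne)\|$, and the right hand side tends to zero.
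\end{proof}

Since $\Gamma$ need not be discrete in $G$, we use a variant of the usual induction of extensions.

\begin{Pro}\label{induction}
Let $V$ be an unstable representation of $G$, let $W$ be a unitary Banach representation of $\Gamma$ and let
$$0\too W\too E\xrightarrow{\ \pr\ }V\too0$$
be an exact sequence of $k[\Gamma]$-modules.
\begin{enumerate}[(a)]
\item\label{inda} If $V$ is rigid, the sequence splits.
\item\label{indb} Suppose that $G=G_S$, that $W$ is finite-dimensional and that $\Gamma$ acts trivially on $W$.
Then the action on $E$ extends to a continuous action of $G$, which is trivial on $W$ and for which $\pr$ is equivariant.
\end{enumerate}
\end{Pro}
\begin{proof}
We fix a compact, open subgroup $U\subseteq G$, a $U$-invariant norm on $V$ and a linear section $\sigma\colon V\to E$.
We give $E=W\oplus\sigma(V)$ the maximum norm.
Every element of $\Gamma$ acts on $E$ by a bounded operator.
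We claim that
\begin{align}\label{bounded}
\sup_{\gamma\in\Gamma\cap\Omega'}\|\gamma\|_{E}<\infty\quad\mbox{for every compact subset }\Omega'\subseteq G.
\end{align}
As $\Gamma\cap\Omega'$ is contained in finitely many cosets of $\Gamma\cap U$, it is enough to treat $\Omega'=U$.
The group $\Gamma\cap U$ acts isometrically on $W$ and on $V$.
Hence, the maps $c(\gamma)=\gamma\sigma-\sigma\gamma\colon V\to W$ satisfy
$$\|c(\gamma\delta)\|=\|\gamma c(\delta)+c(\gamma)\delta\|\leq\max(\|c(\gamma)\|,\|c(\delta)\|)$$
for $\gamma,\delta\in\Gamma\cap U$.
They are bounded by (G\ref{G3}), which proves \eqref{bounded}.

We may assume that the set $\Omega$ in (G\ref{G2}) satisfies $\Omega U=\Omega$.
Let $\cF$ be the Banach space of all functions $f\colon G\to E$ for which
$$\|f\|=\sup_{\gamma\in\Gamma,\ \omega\in\Omega}\|\gamma^{-1}f(\gamma\omega)\|$$
is finite.
Evaluation at any point of $G$ is continuous on $\cF$.
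Let $\Omega'\subseteq G$ be compact.
Every $\omega'\in\Omega'$ is of the form $\delta\omega$ with $\omega\in\Omega$ and $\delta\in\Gamma\cap\Omega'\Omega^{-1}$, and
$$\gamma^{-1}f(\gamma\omega')=\delta\cdot(\gamma\delta)^{-1}f(\gamma\delta\omega).$$
Thus, by \eqref{bounded} the group $G$ acts on $\cF$ by right translation, and the operator norms are bounded on compact subsets of $G$.
Let $\cE\subseteq\cF$ be the subspace of all $f$ such that
\begin{itemize}
\item the orbit map $G\to\cF$ of $f$ is continuous and
\item there is a vector $x\in V$ with $\pr(f(g))=gx$ for all $g\in G$.
\end{itemize}
This subspace is closed and $G$-stable, and it is a Banach representation of $G$.
The map $f\mapsto x=\pr(f(1))$ from $\cE$ to $V$ is continuous and $G$-equivariant.
Its kernel $\cW$ consists of $W$-valued functions.
On these $\|\cdot\|$ is the supremum norm, so that $\cW$ is unitary.

The map $\cE\to V$ is surjective.
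To see this, choose for each $g\in G$ an element $\gamma_g\in\Gamma$ with $\gamma_g^{-1}g\in\Omega$ that only depends on the coset $gU$.
For $x\in V$ put
$$f_x(g)=\gamma_g\,\sigma(\gamma_g^{-1}gx).$$
If $g=\gamma\omega$, then $\gamma^{-1}\gamma_g$ lies in $\Omega\Omega^{-1}$.
By \eqref{bounded} the linear map $x\mapsto f_x$ therefore takes values in $\cF$.
It is $U$-equivariant and, hence, $f_x$ is an element of $\cE$ that maps to $x$.
We have constructed a sequence
$$0\too\cW\too\cE\too V\too0$$
as in \eqref{extension}.

The formula $(\gamma\ast f)(g)=\gamma f(\gamma^{-1}g)$ defines an isometric action of $\Gamma$ on $\cE$.
It commutes with $G$ and induces the trivial action on $V$.
If $f$ is contracted by an element of $G$, then so is $\gamma\ast f-f\in\cW$, which must be zero.
Thus, every $f\in\cE^\con$ satisfies $f(\gamma)=\gamma f(1)$ for all $\gamma\in\Gamma$.
In other words, evaluation at $1$ defines a map $\cE^\con\to E$ over $V$ that is equivariant for the action of $\Gamma\subseteq G$.

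If $V$ is rigid, then $\cE^\con\to V$ is bijective by Theorem \ref{splitting}.
This proves \eqref{inda}.
In the situation of \eqref{indb} the space $\cW^G$ consists of the constant functions with values in $W$.
By Proposition \ref{central} the representation $\cW^G+\cE^\con$ of $G$ is an extension of $V$ by $W$.
Evaluation at $1$ maps it $\Gamma$-equivariantly to $E$ and induces the identity on $W$ and on $V$.
Hence, it is an isomorphism.
\end{proof}

Combining Lemma \ref{span}, Lemma \ref{homvanishing} and Proposition \ref{induction} \eqref{inda} with Proposition \ref{criterion} we get:

\begin{Cor}\label{fp}
Let $M$ be a $B$-lattice such that the action of $\Gamma$ on $M\otimes_Bk$ extends to a rigid representation of $G$.
Then $M$ is a finitely presented $A[\Gamma]$-module.
\end{Cor}

\subsection{Existence of rigid lattices}
We show that Corollary \ref{fp} always applies to some non-zero module.
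Every algebraic representation of $\bG$ over $F_0$ is spanned by a $B$-lattice, because $\Gamma$ is commensurable with a subgroup of $\bG(B)$ and $B$ is a principal ideal domain.
We call the $B$-lattices that arise in this way \emph{algebraic}.

\begin{Pro}\label{existence}
There is a non-zero $B$-lattice $M$ such that the action of $\Gamma$ on $M\otimes_Bk$ extends to a rigid representation of $G$.
If $F$ is a number field, then $M$ can be chosen to be algebraic.
\end{Pro}
\begin{proof}
Over a separable closure of $F_0$ the group $\bG$ is a product of Galois conjugates of $\bH$.
Choose a non-trivial irreducible representation of each factor.
Their external tensor product is defined over a finite separable extension of $F_0$.
We view it as a representation over $F_0$ by restriction of scalars and choose a $B$-lattice $N$ spanning it.
Put $Y=N\otimes_Bk$.
Over an algebraic closure of $k$ the representation $Y$ is a direct sum of external tensor products of non-trivial irreducible representations.
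So none of the factors fixes a non-zero linear form on $Y$.
Since $G_v$ is Zariski dense in $\Res_{F_v/k}\bH$, we see that $Y$ is unstable.
If $F$ is a number field, we may take $M=N$ by Lemma \ref{Weyl}.

Let $F$ be a function field, so that $G=G_S$.
By (G\ref{G1}) the space
$$\Ext^1_{k[\Gamma]}(Y,k)=\Ext^1_{B[\Gamma]}(N,B)\otimes_Bk$$
has finite dimension $m$.
We choose a basis consisting of elements of $\Ext^1_{B[\Gamma]}(N,B)$.
It defines an extension
$$0\too B^m\too M\too N\too0$$
with trivial action on $B^m$.
Put $V=M\otimes_Bk$.
By construction the boundary map
\begin{align}\label{boundary}
\Hom_k(k^m,k)\too\Ext^1_{k[\Gamma]}(Y,k)
\end{align}
is bijective.
By Proposition \ref{induction} \eqref{indb} the sequence $0\to k^m\to V\to Y\to0$ is a sequence of Banach representations of $G$, with trivial action on $k^m$.

There is no non-zero $\Gamma$-invariant linear form on $V$.
Indeed, such a form vanishes on $k^m$ since \eqref{boundary} is injective, and then it vanishes on $Y=Y^\con$ by Lemma \ref{homvanishing}.
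For $v\in S$ the space of $G_v$-invariant forms on $V$ is $G$-stable.
It embeds into $\Hom_k(k^m,k)$, because $Y$ is unstable.
So $G$ acts trivially on it and, therefore, it is zero.
Thus, $V$ is unstable.

Finally, let $0\to k\to E\to V\to0$ be an extension of Banach representations of $G$ and let $Z\subseteq E$ be the preimage of $k^m$.
The perfect group $G$ acts on $Z$ through an abelian group and, hence, trivially.
So $E$ is an extension of $Y$ by a trivial representation of dimension $m+1$.
The boundary map $\Hom_k(Z,k)\to\Ext^1_{k[\Gamma]}(Y,k)$ cannot be injective.
It follows that there is a non-zero $\Gamma$-invariant linear form $\phi$ on $E$.
By the previous paragraph $\phi$ does not factor over $V$, i.e.~it is non-zero on $k$.
By Lemma \ref{homvanishing} it vanishes on $E^\con$.
Therefore, $E^\con\cap k=0$.
As $E^\con$ surjects onto $V$ by Proposition \ref{central}, the extension splits.
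\end{proof}

\section{Incoherence}

\subsection{Failure of higher finiteness}
We show that the modules of the previous section are not of type $\FP_\infty$.
If $\Gamma$ is discrete in $G_S$, this is the argument of the introduction.
Note that function fields are covered by this case.

\begin{Pro}\label{discrete}
Suppose that $\Gamma$ is discrete in $G_S$.
Then no non-zero $B$-lattice is of type $\FP_r$ over $A[\Gamma]$.
\end{Pro}
\begin{proof}
The group $\Gamma$ acts freely and cocompactly on the Bruhat--Tits building of $G_S$, which is contractible of dimension $r$.
Its Euler characteristic is non-zero by a theorem of Serre (see \cite{SerreCoh}, Section 3).
For a $B$-lattice $M\neq0$ we get
$$\sum_{i=0}^r(-1)^i\rk_B\HH_i(\Gamma,M)=\chi(\Gamma)\cdot\rk_BM\neq0.$$
Thus, for some $i\leq r$ the module $\HH_i(\Gamma,M)$ contains a copy of $B$.
Since $A$ is Noetherian and $B$ is not finitely generated over $A$, neither is $\HH_i(\Gamma,M)$.
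But if $M$ were of type $\FP_r$, then $\HH_i(\Gamma,M)=\Tor_i^{A[\Gamma]}(A,M)$ would be finitely generated over $A$ for all $i\leq r$.
\end{proof}

In the presence of non-compact archimedean factors the Euler characteristic may vanish.
We replace it by two results on the Steinberg representation.
Let $F$ be a number field and let $\St_S$ be the tensor product of the integral smooth Steinberg representations of the groups $G_v$, $v\in S$.
\begin{itemize}
\item By Borel and Serre (see \cite{BorelSerre}, Section 6) there is an integer $n$ such that $\HH^i(\Gamma,\Z[\Gamma])=0$ for $i\neq n$ and
$$D=\HH^n(\Gamma,\Z[\Gamma])\cong D_\infty\otimes_\Z\St_S,$$
where $D_\infty$ is a non-zero $\Gamma$-module. Both $D_\infty$ and $\St_S$ are free abelian groups.
\item By the main theorem of Sorensen \cite{Sorensen}, the tensor product of an irreducible algebraic representation and a discrete series representation of a reductive group over $\Q_p$ has an invariant norm if its central character is unitary. In particular, $\xi\otimes_\Z\St_S$ has a $G_S$-invariant norm for every irreducible algebraic representation $\xi$ of $\prod_{v\in S}\Res_{F_v/\Q_p}\bH$ over $\overline{\Q}_p$.
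\end{itemize}

\begin{Pro}\label{general}
Suppose that $F$ is a number field.
Then no non-zero algebraic $B$-lattice is of type $\FP_\infty$ over $\Z[\Gamma]$.
\end{Pro}
\begin{proof}
Let $M\neq0$ be an algebraic $B$-lattice and put $M^\vee=\Hom_B(M,B)$.
Suppose that $M$ is of type $\FP_\infty$.
By (G\ref{G1}) the ring $\Z[\Gamma]$ has finite global dimension.
Hence, $M$ has a finite resolution $Q_\bullet$ by finitely generated projective modules.
As $p$ is invertible on $M$, it is invertible on $\Ext^i_{\Z[\Gamma]}(M,\Z[\Gamma])$.
Therefore,
$$\Ext^i_{\Z[\Gamma]}(M,\Z[\Gamma])\cong\Ext^i_{B[\Gamma]}(M,B[\Gamma])\cong M^\vee\otimes_\Z\HH^i(\Gamma,\Z[\Gamma]),$$
where $\Gamma$ acts diagonally on the right hand side.
Thus, the bounded complex $\Hom_{\Z[\Gamma]}(Q_\bullet,\Z[\Gamma])$ of finitely generated projective modules has cohomology only in degree $n$.
It is split exact above this degree, so its cocycles of degree $n$ form a direct summand.
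It follows that $M^\vee\otimes_\Z D$ is a finitely generated $\Z[\Gamma]$-module.

The representation $M^\vee\otimes_B\overline\Q_p$ of $G=G_S\times K$ is a direct sum of representations $\xi\otimes\xi'$, with $\xi$ as above and $\xi'$ a finite-dimensional continuous representation of the compact group $K$.
By Sorensen's theorem its tensor product with $\St_S$ has a $G$-invariant norm.
The supremum norm with respect to a basis of $D_\infty$ does not depend on the basis.
So $M^\vee\otimes_\Z D$ embeds into a normed $\overline\Q_p$-vector space on which $\Gamma$ acts isometrically.
By the ultrametric inequality the norm is bounded on every finitely generated $\Z[\Gamma]$-submodule.
This is impossible, as $M^\vee\otimes_\Z D$ is a non-zero $\Z[1/p]$-module.
\end{proof}

Together with Corollary \ref{fp} and Proposition \ref{existence} these two propositions prove:

\begin{Thm}\label{module}
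There is a $B$-lattice $M$ that is finitely presented over $A[\Gamma]$, but not of type $\FP_\infty$.
If $\Gamma$ is discrete in $G_S$, then $M$ is not of type $\FP_r$.
If $F$ is a number field, one may take for $M$ any non-zero algebraic $B$-lattice such that $M\otimes_B\Q_p$ is unstable.
\end{Thm}

\subsection{Permanence properties}
We recall how coherence behaves under change of rings.
Over a coherent ring the kernel of a map between finitely presented modules is finitely presented (see \cite{Stenstrom}, Section I.13).

\begin{Lem}\label{permanence}
Let $\Lambda\to\Lambda'$ be a homomorphism of non-zero rings.
\begin{enumerate}[(a)]
\item If $\Lambda'$ is coherent and free as a right $\Lambda$-module, then $\Lambda$ is coherent.
\item If $\Lambda$ is coherent and $\Lambda'$ is finitely presented as a left $\Lambda$-module, then $\Lambda'$ is coherent.
\end{enumerate}
\end{Lem}
\begin{proof}
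For the first claim let $Z$ be the kernel of a map $\Lambda^n\to\Lambda$.
Then $\Lambda'\otimes_\Lambda Z$ is the kernel of the induced map $(\Lambda')^n\to\Lambda'$.
It is finitely generated and, therefore, equal to $\Lambda'\otimes_\Lambda Z_0$ for a finitely generated submodule $Z_0\subseteq Z$.
Faithful flatness implies that $Z=Z_0$.
For the second claim note that the kernel of a map $(\Lambda')^n\to\Lambda'$ is already finitely generated over $\Lambda$.
\end{proof}

In particular, coherence of a group ring passes to subgroups, to overgroups of finite index and to quotients by finite normal subgroups.
Moreover, if $\F_p[\Delta]$ is incoherent for a group $\Delta$, then so are $\Z[\Delta]$ and $\kappa[\Delta]$ for every field $\kappa$ of characteristic $p$.

\subsection{The main theorems}
From now on we no longer use the data fixed in Section \ref{setup}.

\begin{Thm}\label{mainarith}
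Let $\bH$ be a connected, absolutely almost simple group over a global field $F$ and let $S$ be a finite set of non-archimedean places.
Suppose that there is a prime $p$ such that the ranks of $\bH$ at the places in $S$ of residue characteristic $p$ add up to at least two.
Let $\Gamma\subseteq\bH(F)$ be an $S$-arithmetic subgroup.
\begin{enumerate}[(a)]
\item If $F$ is a number field, then $\Z[\Gamma]$ is not coherent.
\item If $F$ is a function field and $\bH$ is anisotropic over $F$, then neither $\Z[\Gamma]$ nor $\kappa[\Gamma]$ is coherent, where $\kappa$ is any field of characteristic $p$.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $S'\subseteq S$ be the set of places of residue characteristic $p$ at which $\bH$ is isotropic.
A sufficiently small torsion-free $S'$-arithmetic subgroup $\Gamma'$ of the simply connected cover of $\bH$ maps injectively into $\Gamma$.
The group $\Gamma'$ is as in Section \ref{setup}.
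By Theorem \ref{module} the ring $\Z[\Gamma']$ (respectively $\F_p[\Gamma']$) has a finitely presented module that is not of type $\FP_\infty$.
So it is not coherent, and we conclude by Lemma \ref{permanence}.
\end{proof}

\begin{Thm}\label{mainlattice}
Let $L$ be a non-archimedean local field, $\bG$ a connected semi-simple group over $L$ and $\Gamma\subseteq\bG(L)$ a cocompact lattice.
Then $\Z[\Gamma]$ is coherent if and only if $\rk_L\bG\leq1$.
If $L$ has characteristic $p>0$, the same holds for $\kappa[\Gamma]$, where $\kappa$ is any field of characteristic $p$.
\end{Thm}
\begin{proof}
The group $\Gamma$ acts properly and cocompactly on the Bruhat--Tits building of $\bG$.
If $\rk_L\bG\leq1$, the building is a point or a tree and $\Gamma$ is virtually a finitely generated free group.
Group rings of such free groups over commutative Noetherian rings are coherent by \cite{Aberg}.
Hence, the claim follows from Lemma \ref{permanence}.

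Suppose that $\rk_L\bG\geq2$ and let $p$ be the residue characteristic of $L$.
The isotropic simple factors of the adjoint group of $\bG$ are Weil restrictions of absolutely simple groups $\bG_i$ over finite extensions $L_i$ of $L$.
The group $\prod_i\bG_i(L_i)$ acts properly on the same building.
Thus, $\Gamma$ maps with finite kernel onto a cocompact lattice in this product.
By Lemma \ref{permanence} we may replace $\Gamma$ by its image.

If $\Gamma$ is reducible, it contains the product of two cocompact lattices in complementary factors.
These are finitely generated, linear and non-amenable.
By the Tits alternative $\Gamma$ contains $\Phi\times\Phi$.
We have seen in the introduction that $\F_p[\Phi\times\Phi]$ is not coherent, and we conclude by Lemma \ref{permanence}.

If $\Gamma$ is irreducible, we apply the arithmeticity theorem of Margulis and Venkataramana (see \cite{Margulis}, Theorem IX.1.11, and \cite{Venkataramana}).
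It provides a global field $F$, an absolutely simple $F$-group $\bH$ and a finite set $S$ of non-archimedean places, such that the pairs $(F_v,\bH_{F_v})$ for $v\in S$ are isomorphic to the pairs $(L_i,\bG_i)$ and $\Gamma$ is commensurable with an $S$-arithmetic subgroup of $\bH(F)$.
In particular, $F$ has the same characteristic as $L$, all places in $S$ have residue characteristic $p$ and the local ranks add up to $\rk_L\bG$.
Since $\Gamma$ is cocompact, $\bH$ is anisotropic over $F$.
The claim now follows from Theorem \ref{mainarith} and Lemma \ref{permanence}.
\end{proof}

\begin{Exa}
\begin{enumerate}[(i)]
\item The group $\Gamma=SU_3(\Z[i,1/5])$ is a cocompact lattice in $SL_3(\Q_5)$.
For $M=\Z[i,1/5]^3$ the representation $M\otimes_{\Z[1/5]}\Q_5$ is the sum of the standard representation and its dual.
The properties $\FP_n$ are insensitive to passing to subgroups of finite index.
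Thus, by Theorem \ref{module} the $\Z[\Gamma]$-module $M$ is finitely presented, but not of type $\FP_2$.
\item The Hamilton quaternions of norm one with coordinates in $\Z[\sqrt2,1/7]$ form an irreducible cocompact lattice in $SL_2(\Q_7)\times SL_2(\Q_7)$.
Its integral group ring is not coherent.
\item Let $\Delta$ be a central division algebra of degree $d\geq3$ over $\Q$ that is split at $p$.
Then the $\{p\}$-arithmetic subgroups of $SL_1(\Delta)$ have incoherent integral group rings.
These groups are not discrete in $SL_d(\Q_p)$, and the proof goes through Proposition \ref{general}.
\end{enumerate}
\end{Exa}

\begin{Rem}\label{limits}
The proof of Proposition \ref{discrete} does not use that $r\geq2$.
For $r=1$ it shows that non-zero $B$-lattices for cocompact lattices are never finitely presented over $A[\Gamma]$.
So the rank hypothesis in Corollary \ref{fp} is necessary.
It is also essential for our method that the places of $S$ are seen by a single valuation of the coefficient field.
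For this reason it says nothing about $SL_2(\Z[1/p])$, about lattices in real Lie groups or about irreducible lattices in $SL_2(\Q_p)\times SL_2(\Q_q)$ with $p\neq q$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Abels} H.~Abels, \emph{Finite presentability of $S$-arithmetic groups. Compact presentability of solvable groups}, Lecture Notes in Math. 1261, Springer, 1987.

\bibitem{Aberg} H.~\AA berg, \emph{Coherence of amalgamations}, J. Algebra \textbf{78} (1982), 372--385.

\bibitem{BR} G.~Baumslag and J.~E.~Roseblade, \emph{Subgroups of direct products of free groups}, J. London Math. Soc. (2) \textbf{30} (1984), 44--52.

\bibitem{BS79} R.~Bieri and R.~Strebel, \emph{Soluble groups with coherent group rings}, in \cite{Wall}, 235--240.

\bibitem{BS80} R.~Bieri and R.~Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 439--464.

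\bibitem{Borel} A.~Borel, \emph{Some finiteness properties of adele groups over number fields}, Publ. Math. IH\'ES \textbf{16} (1963), 5--30.

\bibitem{BorelSerre} A.~Borel and J.-P.~Serre, \emph{Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology \textbf{15} (1976), 211--232.

\bibitem{BFML} N.~Brody, D.~Fisher, M.~Mj and W.~van Limbeek, \emph{Greenberg--Shalom's commensurator hypothesis and applications}, arXiv:2308.07785.

\bibitem{FLS} S.~P.~Fisher, M.~Linton and P.~S\'anchez-Peralta, \emph{Coherent RFRS groups}, arXiv:2603.16763.

\bibitem{JL} A.~Jaikin-Zapirain and M.~Linton, \emph{On the coherence of one-relator groups and their group algebras}, arXiv:2303.05976.

\bibitem{Kapovich} M.~Kapovich, \emph{Noncoherence of arithmetic hyperbolic lattices}, Geom. Topol. \textbf{17} (2013), 39--71.

\bibitem{KW} R.~Kropholler and G.~Walsh, \emph{Incoherence and fibering of many free-by-free groups}, Ann. Inst. Fourier \textbf{72} (2022).

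\bibitem{Margulis} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Ergeb. Math. Grenzgeb. (3) 17, Springer, 1991.

\bibitem{SerreCoh} J.-P.~Serre, \emph{Cohomologie des groupes discrets}, in: Prospects in mathematics, Ann. of Math. Studies 70, Princeton Univ. Press, 1971, 77--169.

\bibitem{SerreLie} J.-P.~Serre, \emph{Lie algebras and Lie groups}, second edition, Lecture Notes in Math. 1500, Springer, 1992.

\bibitem{Sikorav} J.-C.~Sikorav, \emph{Homologie de Novikov associ\'ee \`a une classe de cohomologie r\'eelle de degr\'e un}, Th\`ese, Universit\'e Paris-Sud, 1987.

\bibitem{Sorensen} C.~Sorensen, \emph{A proof of the Breuil--Schneider conjecture in the indecomposable case}, Ann. of Math. (2) \textbf{177} (2013), 367--382.

\bibitem{Stenstrom} B.~Stenstr\"om, \emph{Rings of quotients}, Grundlehren Math. Wiss. 217, Springer, 1975.

\bibitem{Timmins} J.~Timmins, \emph{Coherence of augmented Iwasawa algebras}, Adv. Math. \textbf{417} (2023).

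\bibitem{Venkataramana} T.~N.~Venkataramana, \emph{On superr\hspace{0pt}igidity and arithmeticity of lattices in semisimple groups over local fields of arbitrary characteristic}, Invent. Math. \textbf{92} (1988), 255--306.

\bibitem{Wall} C.~T.~C.~Wall (ed.), \emph{Homological group theory}, London Math. Soc. Lecture Note Ser. 36, Cambridge Univ. Press, 1979.

\bibitem{Wise} D.~T.~Wise, \emph{An invitation to coherent groups}, in: What's next? The mathematical legacy of William P.~Thurston, Ann. of Math. Studies 205, Princeton Univ. Press, 2020, 326--414.

\end{thebibliography}

\end{document}
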